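# The Equilibrium Existence Formula: Indivisibilities, Income Effects & Many Divisible Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute how often competitive equilibrium exists when goods are indivisible. In a large random economy with transferable utility, the probability that markets clear exactly converges to an explicit ratio of determinants. With income effects, the same ratio is the limiting probability that randomly drawn utility levels can be attained in an equilibrium with transfers. The formula allows complementarities of any pattern and any number of divisible goods. It has two factors: one measures the failure of unimodularity, and the other measures disagreement over which divisible goods to give up for an indivisible one. The same two obstructions govern finite economies with income effects. A rich domain of concave preferences of an irreducible demand type guarantees existence if and only if the type is unimodular and all agents share one price index.

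## 1. Introduction

This paper determines how likely a large market for indivisible goods is to have a competitive equilibrium. It also identifies the preferences that guarantee one when money is not the only divisible good.

With transferable utility, a class of preferences guarantees existence when the ways in which demand can change form a unimodular set (Danilov, Koshevoy, and Murota, 2001; Baldwin and Klemperer, 2019). Baldwin, Edhan, Jagadeesan, Klemperer, and Teytelboym (2020), henceforth BEJKT, showed that income effects do not alter this conclusion. Two questions remain. Outside the unimodular classes, is nonexistence rare or typical? And do the guarantees survive when there are several divisible goods, as in the Arrow–Debreu model?

Our main result, the Equilibrium Existence Formula, answers the first question. Suppose that there are $m$ indivisible goods and $n$ independently drawn agents. At the prices that clear the market on average, some agents are on the margin between two bundles. Let $\mu$ record how often each change $d$ in the demand for indivisible goods occurs at that margin. As $n\to\infty$, the probability that the finite economy has an exact equilibrium converges to

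$$
\pi=\frac{\int|\det(d_1,\dots,d_m)|\,d\mu^m}{\int\det(d_1,\dots,d_m)^2\,d\mu^m}\;\times\;\frac{\det S_0}{\det(S_0+\Omega)}.
$$

Here $S_0$ measures ordinary substitution among divisible goods. The matrix $\Omega$ measures the variation in how marginal agents adjust their divisible consumption when they switch.

Thus, adding agents does not in general make existence likely. If two goods are substitutes for some agents and complements for others, and the four kinds of switch are equally common, then $\pi=7/9$. If agents want packages of three or more goods, $\pi$ can be exponentially small in the number of goods.

The second factor is absent from models with a single divisible good. Suppose that Ines and Tomas compete for a house, and that Ines would pay for it by traveling less while Tomas would pay by eating out less. Giving the house to Ines makes travel cheaper relative to dining. This lowers her bid and raises his. Giving it to Tomas has the opposite effect, so neither assignment need be an equilibrium.

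That observation leads to our answer to the second question. With several divisible goods and arbitrary income effects, a rich domain guarantees existence only if its members all pay for indivisible goods by giving up the same composite good. This is an aggregation condition of the kind studied by Gorman (1953). Together with unimodularity and concavity, it is also sufficient. In particular, net substitutability no longer suffices once there are two divisible goods.

Earlier work on large economies obtains approximate equilibria (Starr, 1969; Broome, 1972; Nguyen and Vohra, 2024) or exact equilibria with a continuum of agents (Mas-Colell, 1977; Azevedo, Weyl, and White, 2013). The closest antecedent of our formula is Baldwin and Klemperer's (2019) Intersection Count Theorem. It compares the number of points where indifference loci meet with a mixed volume, to test whether equilibrium exists at every supply. The role of determinants in rounding goes back to Gomory (1965), and counting cells by their lowest vertices is a standard device in stochastic geometry (Schneider and Weil, 2008). For one divisible good, Jagadeesan and Teytelboym (2024) and Lang and Yang (2026) give further necessity results, and Manjunath and Tamura (2026) prove generic existence with budget constraints and unit demand. I know of no earlier formula for the probability of existence in this setting, or earlier characterization with several divisible goods.

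Section 2 sets out the model. Section 3 extends BEJKT's duality to many divisible goods, and Section 4 uses it to characterize the domains that guarantee existence. Section 5 presents the formula, and Section 6 concludes. Appendices A, B, and C prove the three theorems.

## 2. The Setting

There is a finite set $J$ of agents, $m\ge1$ indivisible goods, and $L+1\ge1$ divisible goods, numbered $0,\dots,L$. We write $x$ and $p$ for quantities and prices of indivisible goods, and $z$ and $q\gg0$ for those of divisible goods.

### 2.1. Preferences and Equilibrium

Agent $j$ has a finite set $X^j\subseteq\mathbb Z^m$ of feasible bundles and a utility function
$$U^j:\mathbb R^{L+1}_{++}\times X^j\to(\underline u^j,\overline u^j).$$
For each $x$, the function $U^j(\cdot,x)$ is onto, strictly quasiconcave, and continuously differentiable with a strictly positive gradient. Its upper contour sets are closed in $\mathbb R^{L+1}$.

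An *allocation* gives each agent a feasible pair $(z^j,x^j)$. It is *supported* by $(q,p)$ if each agent's pair is best for her among the pairs that cost no more. Given an endowment allocation, a *competitive equilibrium* is a supported allocation with the same totals, in which each agent spends the value of her endowment.

### 2.2. Hicksian Demand and the Hicksian Economies

Define the conditional expenditure function
$$e^j(q,x;u)=\min\{q\cdot z: U^j(z,x)\ge u\}.$$
By standard consumer theory, the minimizer $z^j(q,x;u)$ is unique, is continuous in $(q,u)$, and equals $\nabla_q e^j$. At the minimizer, $q$ is proportional to $\nabla_zU^j$. Both $e^j$ and $z^j$ tend to zero as $u\downarrow\underline u^j$, since every $z\gg0$ yields utility above $\underline u^j$.

The *Hicksian valuation* at $(q,u)$ is $-e^j(q,\cdot\,;u)$, and *Hicksian demand* is
$$D^j(q,p;u)=\arg\min_{x\in X^j}\{e^j(q,x;u)+p\cdot x\}.$$
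An allocation with utility levels $(u^j)$ is supported by $(q,p)$ exactly when $x^j\in D^j(q,p;u^j)$ and $z^j=z^j(q,x^j;u^j)$ for all $j$.

Fix a total $y\in\sum_jX^j$ of indivisible goods. The *Hicksian economy* at $q$ and a profile $u=(u^j)$ is the transferable utility economy with these valuations. An equilibrium of it is a price vector $p$ together with bundles $x^j\in D^j(q,p;u^j)$ that sum to $y$. We call $\sum_je^j(q,x^j;u^j)$ the *cost* of an allocation of $y$.

**Fact 1** (cf. Milgrom and Strulovici, 2009). *Equilibrium allocations of a Hicksian economy minimize cost. If an equilibrium exists, then every cost-minimizing allocation is demanded at every $p$ with $y\in\operatorname{Conv}\sum_jD^j(q,p;u^j)$.*

Indeed, summing agents' optimality conditions shows that an equilibrium allocation costs no more than any lottery over profiles of bundles with mean total $y$. Applying this to a lottery over profiles demanded at $p$ gives the second statement.

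## 3. The Duality with Many Divisible Goods

With one divisible good, BEJKT showed that existence for all endowments is equivalent to existence in all Hicksian economies. With several, one more condition is needed.

**Theorem 1.** *Fix $y\in\sum_jX^j$ and consider allocations whose indivisible goods total $y$. The following are equivalent.*

1. *Competitive equilibria exist for all endowment allocations.*
2. *Every Pareto-efficient allocation is supported by some prices.*
3. *For all $q$ and $u$, (a) the Hicksian economy has an equilibrium, and (b) all of its equilibrium allocations use the same total $\sum_jz^j(q,x^j;u^j)$ of divisible goods.*

When $L=0$, condition (b) holds automatically, because the total is determined by the cost. The proof, in Appendix A, adapts BEJKT's argument, which builds on Negishi (1960) and Maskin and Roberts (2008).

**Example 1 (One House, Two Divisible Goods).** Let $X^1=X^2=\{0,1\}$ and $y=1$, with
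$$U^1=(1+x)z_0^{2/3}z_1^{1/3},\qquad U^2=(1+x)z_0^{1/3}z_1^{2/3}.$$
At $q=(1,1)$, choose utility levels that cost each agent $1$ without the house, and hence $1/2$ with it. Both assignments of the house are Hicksian equilibria at $p=1/2$. They use the totals $(2/3,5/6)$ and $(5/6,2/3)$, so (b) fails. Hence some endowment allocation has no competitive equilibrium.

## 4. Demand Types and the Common Price Index

### 4.1. Demand Types

Let $\mathcal D=-\mathcal D$ be a set of primitive vectors in $\mathbb Z^m$. A valuation is *of demand type $\mathcal D$* if every edge of the convex hull of each demand set is parallel to a vector in $\mathcal D$. It is *concave* if each integer point in the convex hull of its feasible set is demanded at some prices. The set $\mathcal D$ is *unimodular* if each linearly independent subset extends to a basis of the lattice $\mathbb Z^m$.

**Fact 2** (Baldwin and Klemperer, 2019, Theorem 4.3; see also Danilov, Koshevoy, and Murota, 2001). *If utility is transferable, all valuations are concave and of one unimodular demand type, and $y\in\sum_jX^j$, then an equilibrium exists.*

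We call $\mathcal D$ *irreducible* if $m\ge2$, $\mathcal D$ generates $\mathbb Z^m$, and $\mathcal D$ is not contained in the union of two complementary proper subspaces. The last requirement says that the goods do not split into unrelated markets. The strong substitutes type is irreducible.

An agent is *elementary for $d$* if her feasible set has the form $\{x,x+d\}$. Her *reservation price* at $(q,u)$ is $e(q,x;u)-e(q,x+d;u)$.

**Definition 1.** A set $\mathcal U$ of utility functions is a *rich domain of type $\mathcal D$* if all of its Hicksian valuations are of demand type $\mathcal D$ and, for all $d\in\mathcal D$, $q\gg0$, and $w\in\mathbb R$, some member is elementary for $d$ and has reservation price $w$ at $q$ and some utility level.

### 4.2. The Characterization

**Theorem 2.** *Let $\mathcal U$ be a rich domain of an irreducible type $\mathcal D$. Competitive equilibria exist for all finite sets of agents with utility functions in $\mathcal U$, and all endowment allocations, if and only if*

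1. *$\mathcal D$ is unimodular and all Hicksian valuations are concave, and*
2. *there is a positive, continuously differentiable function $b$, common to all members of $\mathcal U$, such that each member's expenditure function has the form*
$$e(q,x;u)=a(q;u)-b(q)\,V(x;u).\tag{1}$$

The function $b$ is the common price index. The functions $a$ and $V$ may vary across agents and with the utility level, so income effects are allowed. When $L=0$, Equation (1) always holds with $b(q)=q_0$, and only the first condition remains, as in BEJKT.

*Proof of the "if" direction.* Each Hicksian valuation equals $b(q)V^j(\cdot\,;u^j)$ up to a constant, and Fact 2 gives condition (a) of Theorem 1. By Fact 1, all equilibrium allocations maximize $\sum_jV^j(x^j;u^j)$. Their total use of divisible goods is $\sum_j\nabla a^j-\nabla b\sum_jV^j$, so (b) holds. ∎

This direction uses neither richness nor irreducibility. The converse is proved in Appendix B.

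**Example 2.** Let $h$ be a Cobb–Douglas function of degree one and let $\mathcal D$ be unimodular. Consider all utility functions $\log h(z)-\log(-V(x))$, where $V<0$ is concave and of demand type $\mathcal D$. This domain is rich and satisfies Equation (1), with $b$ the unit cost of $h$. If $\mathcal D$ is irreducible, admitting the corresponding utility functions for a second Cobb–Douglas function with different exponents destroys the guarantee.

## 5. The Equilibrium Existence Formula

Theorem 2 shows that guarantees are demanding. We now measure how often equilibrium exists without one.

### 5.1. Large Random Economies

Take good $0$ as numéraire. From now on, $q\in\mathbb R^L_{++}$ and $z$ refer to the other divisible goods, and $P=(q,p)$. Each agent has a finite feasible set and a cost function $e_j(q,x)$ that is concave and differentiable in $q$. At $P$ she demands $(\nabla e_j(q,x),x)$ for any $x$ that minimizes $e_j(q,x)+p\cdot x$.

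A supply $Y\in\mathbb R^L\times\mathbb Z^m$ *clears* if it is a sum of agents' demands at some $P$. This has two interpretations.

* With quasilinear utility $z_0+v_j(z,x)$, put $e_j(q,x)=\min_z\{q\cdot z-v_j(z,x)\}$. Then $Y$ clears exactly when a competitive equilibrium exists.
* With income effects, let $e_j$ be the expenditure function at a given utility level $u^j$. Then $Y$ clears exactly when some supported allocation delivers these utility levels and has totals $Y$, with the total of good $0$ left free.

Agents $j=1,\dots,n$ are drawn independently from a common distribution. Each has a type $\theta$, from an arbitrary probability space, and a taste vector $t\in\mathbb R^m$. Fix prices $P^*=(q^*,p^*)$ and a compact convex neighborhood $N$ of $q^*$.

**Assumption 1.** The feasible sets $X_\theta$ lie in one finite set. On $N$, the cost function of agent $(\theta,t)$ is $e_\theta(q,x)-t\cdot x$, where $e_\theta(\cdot,x)$ is twice continuously differentiable, with first and second derivatives bounded uniformly in $\theta$. Given $\theta$, the vector $t$ has a continuous density $\varphi_\theta$. These densities have a common bound and vanish outside a common ball.

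**Assumption 2.** For each $q\in N$ and almost every $\theta$, no three collinear bundles are demanded at the same $p$.

Assumption 2 is automatic if $X_\theta\subseteq\{0,1\}^m$. At any fixed $P$ with $q\in N$, an agent's demand $\xi(P)$ is almost surely unique. Let $\bar\xi(P)$ be its mean.

**Assumption 3.** The supply $Y_n$ is independent of preferences and is a sum of $n$ i.i.d. vectors with finite variance and mean $\bar\xi(P^*)$. The divisible and indivisible parts of each vector are independent. The former has a bounded density, and the latter is not supported on a coset of a proper subgroup of $\mathbb Z^m$.

Thus $P^*$ clears the continuum economy.

We next describe the marginal agents. For distinct $x,x'\in X_\theta$, let $F$ be the set of taste vectors for which both bundles are demanded at $P$. This set lies in a hyperplane. Using surface measure on that hyperplane, define the *switching rate*
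$$\kappa_\theta(x,x';P)=\frac1{\|x'-x\|}\int_F\varphi_\theta .$$
The switch changes demand by $(\zeta,d)$, where $d=x'-x$ and $\zeta=\nabla e_\theta(q,x')-\nabla e_\theta(q,x)$.

**Definition 2.** The *switching measure* $\mu_P$ places mass $\kappa_\theta(x,x';P)$ at $(\zeta,d)$ for each unordered pair $\{x,x'\}$, and averages over $\theta$. Write $\mu=\mu_{P^*}$.

The orientation of each pair will not matter. Let $S_0=-\mathbb E\,\nabla^2e_\theta(q^*,x)$, where $x$ is the bundle demanded at $P^*$, and let
$$S=\begin{pmatrix}S_0&0\\0&0\end{pmatrix}+\int\begin{pmatrix}\zeta\\ d\end{pmatrix}\begin{pmatrix}\zeta\\ d\end{pmatrix}^{\!\top}d\mu .$$
Lemma C.1 shows that $-S$ is the Jacobian of $\bar\xi$ at $P^*$, that is, the aggregate Slutsky matrix.

**Assumption 4.** $S$ is nonsingular.

Finally, let $B=(\int\zeta d^\top d\mu)(\int dd^\top d\mu)^{-1}$ be the coefficient in the regression of $\zeta$ on $d$, and let
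$$\Omega=\int(\zeta-Bd)(\zeta-Bd)^\top d\mu.$$
When $L=0$, determinants of empty matrices equal one.

### 5.2. The Formula

**Theorem 3 (Equilibrium Existence Formula).** *Under Assumptions 1–4, the probability that $Y_n$ clears converges, as $n\to\infty$, to*
$$\pi=\frac{\det S_0}{m!\,\det S}\int|\det(d_1,\dots,d_m)|\,d\mu^m\tag{2}$$
$$\phantom{\pi}=\frac{\int|\det(d_1,\dots,d_m)|\,d\mu^m}{\int\det(d_1,\dots,d_m)^2\,d\mu^m}\cdot\frac{\det S_0}{\det(S_0+\Omega)}.\tag{3}$$

Appendix C proves Equation (2). Equation (3) follows from the Schur complement identity
$$\det S=\det(S_0+\Omega)\det\int dd^\top d\mu$$
and the Cauchy–Binet identity
$$\int\det(d_1,\dots,d_m)^2\,d\mu^m=m!\,\det\int dd^\top d\mu.$$

For intuition, let $L=0$. Prices are typically pinned down by $m$ marginal agents, with switches $d_1,\dots,d_m$. Their indifference loci meet at a rate proportional to $|\det(d_1,\dots,d_m)|$. Each meeting accounts for $|\det(d_1,\dots,d_m)|$ integer supplies, but for only one supply that clears. The first factor in Equation (3) is the resulting share. The second factor is the share of the price response of divisible demand that does not require splitting a marginal agent between two bundles.

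**Corollary 1.** *We have $\pi>0$ if and only if $S_0$ is nonsingular. We have $\pi=1$ if and only if the vectors $d$ with positive mass form a unimodular set and $\zeta=Bd$ almost everywhere under $\mu$.*

*Proof.* By Assumption 4, the vectors $d$ with positive mass span $\mathbb R^m$, so the first factor is positive. Determinants are integers, so it is at most one, with equality exactly when every basis of such vectors has determinant $\pm1$. The matrices $S_0$ and $\Omega$ are positive semidefinite and their sum is positive definite. Hence the second factor is at most one, with equality exactly when $\Omega=0$. ∎

These are local versions of the two conditions in Theorem 2.

**Corollary 2.** *Let $|\mu|$ be the total mass of $\mu$ and let $\Sigma=|\mu|^{-1}\int dd^\top d\mu$. Then $\pi\le(m!\,\det\Sigma)^{-1/2}$.*

*Proof.* By the Cauchy–Schwarz inequality, the first factor is at most $|\mu|^{m/2}(\int\det^2d\mu^m)^{-1/2}$. Now apply the Cauchy–Binet identity. ∎

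### 5.3. Examples

**Example 3 (Substitutes and Complements).** Let $m=2$ and $L=0$. Suppose that the switches $(1,0)$, $(0,1)$, $(1,-1)$, and $(1,1)$ have rates $\alpha_1,\alpha_2,\sigma$, and $\gamma$. Only the last two form a pair with determinant $\pm2$. With $A=\alpha_1\alpha_2+(\alpha_1+\alpha_2)(\sigma+\gamma)$, we obtain
$$\pi=\frac{A+2\sigma\gamma}{A+4\sigma\gamma}.$$
Equal rates give $\pi=7/9$.

**Example 4 (Packages).** Suppose that each agent wants one package of $r<m$ goods, and that all packages have the same switching rate. Then $\Sigma$ has eigenvalue $r^2/m$ once and eigenvalue $r(m-r)/(m(m-1))$ with multiplicity $m-1$. Corollary 2 and the inequality $m!\ge(m/\mathrm e)^m$ give
$$\pi\le\frac{\sqrt{\mathrm e}}{r}\left(\frac{\mathrm e\,(m-1)}{r\,(m-r)}\right)^{(m-1)/2}.$$
For each fixed $r\ge3$, this bound is exponentially small in $m$. With thirty goods and packages of four, $\pi<0.01$.

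**Example 5 (Housing).** Let $m=L=1$ with unit demand. Then
$$\pi=\frac{S_0}{S_0+|\mu|\operatorname{Var}(\zeta)},$$
where the variance is taken over marginal buyers. Any difference in how these buyers finance a purchase keeps the probability of existence bounded away from one.

## 6. Conclusion

Two things stand between a market for indivisible goods and an exact equilibrium: demand changes that are not unimodular, and disagreement over the divisible goods given up in exchange. Theorem 2 shows that excluding both is necessary and sufficient for a guarantee on rich, irreducible domains. Theorem 3 gives the probability of existence when they are present. For an auction that seeks exact clearing prices, the formula shows that this probability depends on the marginal bidders and need not approach one as bidders are added.

Two questions are left open. With income effects, Theorem 3 fixes utility levels, so it does not give the probability of existence when endowments are drawn directly. And Theorem 2 does not classify domains whose goods split into unrelated markets.

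## Appendix A. Proof of Theorem 1

Write $\mathbf 1$ for the vector of ones in $\mathbb R^{L+1}$.

### A.1. Statement 1 implies Statement 2

Take an efficient allocation as the endowment. An equilibrium makes everyone weakly better off, so by efficiency it leaves everyone indifferent. The endowment is therefore also optimal for each agent at the equilibrium prices.

### A.2. Statement 2 implies Statement 3

Fix $q$ and $u$. Take a cost-minimizing allocation of $y$ and give each agent $z^j(q,x^j;u^j)$. The result is efficient, since a Pareto improvement would cost strictly more at $q$. Let $(q',p)$ support it. Both $q$ and $q'$ are proportional to the agents' utility gradients, so after rescaling $q'=q$. This proves (a).

Let $C$ be the set of totals of divisible goods with which, for some allocation of $y$, every agent can reach at least $u^j$. It is a finite union of sums of closed subsets of the orthant, so it is closed. It is also upward closed. Only finitely many points of $C$ minimize $q\cdot Z$, since there is at most one for each allocation of $y$.

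Suppose that (b) fails. Then there are two such points, $Z\ne Z'$, and the segment between them contains a point $M\notin C$. Let $s>0$ be minimal with $W=M+s\mathbf 1\in C$. Take an allocation with totals $(W,y)$ that gives each agent at least $u^j$.

No such allocation gives any agent more than $u^j$. Otherwise, we could take a little of every divisible good from her and reduce $s$. The allocation is therefore efficient, and is supported by some $(q'',p'')$. Expenditure minimization gives $q''\cdot W\le q''\cdot Z$ and $q''\cdot W\le q''\cdot Z'$. Hence $q''\cdot W\le q''\cdot M$, which contradicts $s>0$.

### A.3. Statement 3 implies Statement 1

Let the endowments be $(w^j,\omega^j)$, and let $W=\sum_jw^j$. Put $u_0^j=U^j(w^j,\omega^j)$, and choose a utility level $u_1^j>\max_xU^j(W,x)$. For small $\varepsilon>0$, let
$$Q_\varepsilon=\{q:\mathbf 1\cdot q=1,\ q\ge\varepsilon\mathbf 1\},\qquad H=\prod_j[u_0^j,u_1^j].$$

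Let $Z(q,u)$ be the common total in (b). By Fact 1 it is the total of every cost-minimizing allocation. Since there are finitely many allocations of $y$, it is continuous.

By (a) and Fact 1, the Hicksian equilibrium prices form a nonempty polyhedron. Its constraint matrix comes from a finite list, and its right-hand sides are bounded on $Q_\varepsilon\times H$. By Cramer's rule, it meets a box that does not depend on $(q,u)$. Let $\Pi(q,u)$ be its intersection with that box. Then $\Pi$ has nonempty convex values and a closed graph.

Define agent $j$'s deficit by
$$\tau^j=\min_x\{e^j(q,x;u^j)+p\cdot x\}-q\cdot w^j-p\cdot\omega^j.$$
Consider the correspondence that updates $(q,p,u)$ as follows:

* $q$ is replaced by any maximizer of $q'\cdot(Z(q,u)-W)$ over $q'\in Q_\varepsilon$;
* $p$ is replaced by any point of $\Pi(q,u)$;
* $u^j$ is replaced by the point of $[u^j_0,u^j_1]$ closest to $u^j-\tau^j$.

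Kakutani's theorem gives a fixed point. At that point, $\sum_j\tau^j=q\cdot(Z-W)$.

If $\tau^j>0$, then $u^j=u_0^j$. But the endowment attains that utility level, which gives $\tau^j\le0$. Hence all deficits are nonpositive and $q\cdot(Z-W)\le0$. Comparing $q$ with the uniform price vector yields $\mathbf 1\cdot Z\le\mathbf 1\cdot W$.

Each $z^j$ therefore lies in a compact subset of the open orthant that does not depend on $\varepsilon$. Since $q$ is the normalized utility gradient at $z^j$, its coordinates are bounded below independently of $\varepsilon$. For small $\varepsilon$, then, $q$ is in the relative interior of $Q_\varepsilon$. It follows that $Z-W=\lambda\mathbf 1$, where $\lambda=\sum_j\tau^j\le0$.

Now $z^j\le W$, so $u^j<u_1^j$, and the fixed-point property gives $\tau^j\ge0$. Thus all deficits vanish and $Z=W$. We have a competitive equilibrium. ∎

## Appendix B. Proof of the "Only If" Direction of Theorem 2

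By Theorem 1, conditions (a) and (b) hold for all finite sets of agents from $\mathcal U$. Fix $q$ in Steps 1–3.

**Step 1: Unimodularity and concavity.** We claim that, for any agents, utility levels, and $p$, the set $\sum_jD^j(q,p;u^j)$ contains every integer point $y$ of its convex hull.

Choose demanded bundles $x^j$ and write $y-\sum_jx^j=\sum_ld_l$ with $d_l\in\mathcal D$. For each $l$, add an elementary agent with feasible set $\{x_l,x_l+d_l\}$ and reservation price below $p\cdot d_l$. She demands only $x_l$ at $p$. The total $y+\sum_lx_l$ is feasible and lies in the convex hull of aggregate demand at $p$. By (a) and Fact 1 it is demanded at $p$, which proves the claim.

Every point in the convex hull of a feasible set lies in the convex hull of some demand set. The claim for one agent therefore gives concavity.

Next, take elementary agents for linearly independent $d_1,\dots,d_r\in\mathcal D$, all with reservation price zero. The claim at $p=0$ shows that the parallelepiped spanned by these vectors has no integer points other than its vertices. Hence they extend to a basis of $\mathbb Z^m$.

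**Step 2: Payments are additive.** A *switch at $p$* consists of a member of $\mathcal U$, a utility level $u$, and bundles $x,x'\in D(q,p;u)$. Its *change* is $x'-x$, and its *payment* is $z(q,x;u)-z(q,x';u)$.

If the changes of finitely many switches at $p$ sum to zero, then the allocations before and after are equilibria of one Hicksian economy. By (b), the payments sum to zero. Switches can be reversed and repeated, and by richness their changes generate $\mathbb Z^m$. So there is a homomorphism $\Lambda_p:\mathbb Z^m\to\mathbb R^{L+1}$ that maps the change of every switch at $p$ to its payment.

For $d\in\mathcal D$, an elementary agent with reservation price $w$ is indifferent at every $p$ with $p\cdot d=w$. Hence
$$\Lambda_pd=\Lambda_0d+\gamma_d(p\cdot d)$$
for some function $\gamma_d$ with $\gamma_d(0)=0$.

**Step 3: Payments are proportional to one bundle.** Choose a basis $d_1,\dots,d_m\in\mathcal D$ of $\mathbb Z^m$. For $d=\sum_ik_id_i\in\mathcal D$, additivity of $\Lambda_p$ gives
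$$\gamma_d\Big(\sum_ik_iw_i\Big)=\sum_ik_i\gamma_{d_i}(w_i)\qquad\text{for all }w\in\mathbb R^m.$$

Suppose that $k_ik_l\ne0$ for some $i\ne l$. Varying $w_i$ and $w_l$ separately, and then together, shows that $\gamma_d$ is additive and that $\gamma_{d_i}=\gamma_d=\gamma_{d_l}$. By irreducibility, such pairs $\{i,l\}$ form a connected graph on $\{1,\dots,m\}$. Hence there is a single additive function $\gamma$ with
$$\Lambda_pv=\Lambda_0v+\gamma(p\cdot v)\qquad\text{for all }v\in\mathbb Z^m.$$

Take an elementary agent for $d$ whose reservation price is nonzero at some utility level. As her utility level falls to $\underline u$, her reservation price $w(u)$ and her payment $\Lambda_0d+\gamma(w(u))$ vary continuously and tend to zero. Thus $\gamma$ is bounded on some interval. An additive function with this property is linear, so $\gamma(w)=\beta(q)w$ for a vector $\beta(q)$. Taking the limit gives $\Lambda_0d=0$. Therefore
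$$\Lambda_pv=\beta(q)\,(p\cdot v).$$

**Step 4: Integration.** Fix a member of $\mathcal U$, a utility level $u$, and feasible bundles $x,x'$. Let $f(q)=e(q,x;u)-e(q,x';u)$. If $x$ and $x'$ are both demanded at $(q,p)$, then $f(q)=p\cdot(x'-x)$, and Step 3 gives
$$\nabla f(q)=\beta(q)f(q).\tag{B.1}$$

For each $q$, the sets of prices $p$ at which the various feasible bundles are demanded are closed, are nonempty by concavity, and cover $\mathbb R^m$. Any two bundles are therefore linked by a chain of pairs that are demanded together. Summing along the chain proves Equation (B.1) for all $x,x'$, and $q$.

By richness, at each $q$ some such $f$ is nonzero. So $\beta=\nabla f/f$ nearby, and $\beta$ is continuous. Fix $q^0$, and let $b$ be one of the functions $f$ with $b(q^0)=1$. On the segment from $q^0$ to any $q$, Equation (B.1) is a scalar linear differential equation. Hence $b>0$, and $f(q)=f(q^0)b(q)$ for every $f$. This is Equation (1), with $V(x;u)=-e(q^0,x;u)$. ∎

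## Appendix C. Proof of Theorem 3

Let $k=L+m$ and $\bar Y=\bar\xi(P^*)$. When $L=0$, omit all integrals over $q$. We use two standard results.

**Fact C.1** (Local limit theorems; Bhattacharya and Ranga Rao, 1976, Sections 19 and 22). *Let $f_n$ be the density of $Y_n$ with respect to Lebesgue measure times counting measure. Under Assumption 3, there is a nondegenerate Gaussian density $\psi$ on $\mathbb R^k$ such that*
$$\sup_{Y\in\mathbb R^L\times\mathbb Z^m}\big|n^{k/2}f_n(Y)-\psi\big((Y-n\bar Y)/\sqrt n\big)\big|\to0.$$

**Fact C.2** (Convexity lemma; Pollard, 1991). *If random concave functions on an open convex set converge pointwise in probability to a finite deterministic function, then they converge uniformly on compact subsets, in probability.*

### C.1. Mean Demand

The next calculation is familiar from semi-discrete optimal transport (Kitagawa, Mérigot, and Thibert, 2019).

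**Lemma C.1.** *The function $\rho(P)=\int|\det(d_1,\dots,d_m)|\,d\mu_P^m$ is bounded near $P^*$ and continuous at $P^*$. Mean demand is differentiable at $P^*$, with Jacobian $-S$.*

*Proof.* Fix a type $\theta$ that satisfies Assumption 2 at $q^*$, and let $a_x=e_\theta(q,x)+p\cdot x$. Bundle $x$ is demanded exactly when
$$t\cdot(x''-x)\le a_{x''}-a_x\qquad\text{for all }x''\in X_\theta.$$
Regard the probability $M_x$ of this event, and the switching rates, as functions of the vector $a$. Let $a^*$ be its value at $P^*$.

Parametrize the hyperplane on which the constraint for $x'$ binds by projecting it onto $(x'-x)^\perp$. At $a^*$ and almost every point of that hyperplane, either all the other constraints are slack or one is violated. Indeed, a bundle $x''$ not collinear with $x$ and $x'$ binds only on a null set, and a collinear one cannot be demanded together with them. By dominated convergence, $\kappa_\theta(x,x')$ is continuous at $a^*$. The rates are uniformly bounded by Assumption 1, so the claims about $\rho$ follow.

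By Fubini's theorem, $M_x$ is absolutely continuous in each difference $a_{x'}-a_x$, with derivative $\kappa_\theta(x,x')$. Hence $M_x$ is Lipschitz, uniformly in $\theta$, and is differentiable at $a^*$.

Put $\xi_x=\nabla_Pa_x=(\nabla e_\theta(q,x),x)$. The mean demand of type $\theta$ is $\sum_xM_x\xi_x$, and its Jacobian at $P^*$ is
$$\sum_xM_x\begin{pmatrix}\nabla^2e_\theta(q^*,x)&0\\0&0\end{pmatrix}-\sum_{\{x,x'\}}\kappa_\theta(x,x')\,(\xi_{x'}-\xi_x)(\xi_{x'}-\xi_x)^\top.$$
Averaging over $\theta$, again by dominated convergence, gives $-S$. ∎

### C.2. Locating the Prices

Let $\mathcal B_n=\{P^*+v/\sqrt n:\|v\|\le R\}$.

**Lemma C.2.** *For each $\varepsilon>0$, all sufficiently large $R$ have the following property. For large $n$, with probability at least $1-\varepsilon$, every price vector that clears $Y_n$ lies in $\mathcal B_n$.*

*Proof.* The function $c_j(P)=\min_x\{e_j(q,x)+p\cdot x\}$ is concave, and agent $j$'s demands are supergradients of it. Hence every clearing price vector maximizes
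$$\Phi_n(P)=\sum_jc_j(P)-P\cdot Y_n.$$
Write
$$\Phi_n(P^*+v/\sqrt n)-\Phi_n(P^*)=v\cdot A_n+\Psi_n(v),$$
where $A_n=(\sum_j\xi_j(P^*)-Y_n)/\sqrt n$ has mean zero and bounded variance, and
$$\Psi_n(v)=\sum_j\big[c_j(P^*+v/\sqrt n)-c_j(P^*)-v\cdot\xi_j(P^*)/\sqrt n\big].$$

By Lemma C.1,
$$\mathbb E\Psi_n(v)=\int_0^1\sqrt n\;v\cdot\big(\bar\xi(P^*+sv/\sqrt n)-\bar\xi(P^*)\big)\,ds\to-\tfrac12v^\top Sv.$$
Each summand of $\Psi_n(v)$, multiplied by $\sqrt n$, is bounded. It tends to zero almost surely, because $c_j$ is almost surely differentiable at $P^*$. Hence the variance of $\Psi_n(v)$ tends to zero.

By Fact C.2, $\Psi_n(v)\to-\frac12v^\top Sv$ uniformly on $\|v\|\le R$, in probability. The matrix $S$ is positive definite. So for large $R$ and then large $n$, with probability at least $1-\varepsilon$, we have $\Phi_n<\Phi_n(P^*)$ on the boundary of $\mathcal B_n$. By concavity, no maximizer then lies outside $\mathcal B_n$. ∎

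### C.3. General Position

Let $T_j(P)$ be the span of the differences between the indivisible bundles that agent $j$ demands at $P$. Call $q$ *generic* if, for every $p$, the sum of the spaces $T_j(q,p)$ is direct and no agent demands three collinear bundles.

**Lemma C.3.** *Each $q\in N$ is almost surely generic.*

*Proof.* Condition on the types. There are finitely many families of sets $G_j\subseteq X_{\theta_j}$ whose spans of differences do not form a direct sum. For each family, fix vectors $v_j$ in those spans that sum to zero and are not all zero.

If each $G_j$ is demanded at $p$, then $(p-t_j)\cdot v_j$ equals a constant determined by $e_{\theta_j}(q,\cdot)$. Summing over $j$ eliminates $p$ and fixes the value of $\sum_jt_j\cdot v_j$. This event has probability zero. Assumption 2 supplies the rest. ∎

By Fubini's theorem, almost surely almost every $q\in N$ is generic.

### C.4. Counting the Supplies That Clear

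For a profile $\mathbf x=(x_1,\dots,x_n)$ of bundles, let
$$y_{\mathbf x}=\sum_jx_j,\qquad Z_{\mathbf x}(q)=\sum_j\nabla e_j(q,x_j),\qquad H_{\mathbf x}(q)=-\sum_j\nabla^2e_j(q,x_j).$$
Given $q$, the prices $p$ at which $\mathbf x$ is demanded form a polyhedron with integer normal vectors.

Fix $\ell\in\mathbb R^m$ with rationally independent coordinates. If $\ell\cdot p$ attains a minimum on this polyhedron, it does so at a unique vertex, which we call the *corner* of $\mathbf x$ at $q$. Let $Q_{\mathbf x}$ be the set of $q$ at which $\mathbf x$ has a corner $p$ with $(q,p)\in\mathcal B_n$. Let $E_n$ be the event that
$$Y_n\in\bigcup_{\mathbf x}Z_{\mathbf x}(Q_{\mathbf x})\times\{y_{\mathbf x}\}.$$

On $E_n$, the supply clears. Conversely, suppose that the supply clears and all clearing prices lie in $\mathcal B_n$. The polyhedron of a clearing profile is then compact, so $E_n$ occurs. By Lemma C.2, for large $R$ and $n$,
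$$0\le\Pr(Y_n\text{ clears})-\Pr(E_n)\le\varepsilon.\tag{C.1}$$

**Lemma C.4.** *For large $n$,*
$$\Pr(E_n)=\mathbb E\sum_{\mathbf x}\int_{Q_{\mathbf x}}f_n\big(Z_{\mathbf x}(q),y_{\mathbf x}\big)\det H_{\mathbf x}(q)\,dq.\tag{C.2}$$

*Proof.* Condition on preferences. By the area formula, the sum equals the integral of $f_n(Y)$ times the number of pairs $(\mathbf x,q)$ with $q\in Q_{\mathbf x}$ that map to $Y$. We show that this number is at most one for almost every $Y$.

Discard the images of pairs for which $q$ is not generic or $\det H_{\mathbf x}(q)=0$. These images form a null set. Suppose that $(\mathbf x,q)$ and $(\mathbf x',q')$ both map to a remaining supply $Y$, at prices $P$ and $P'$. For each $j$,
$$c_j(P')\le e_j(q',x_j)+p'\cdot x_j\le c_j(P)+(P'-P)\cdot\big(\nabla e_j(q,x_j),x_j\big).$$
Both price vectors maximize $\sum_jc_j(P)-P\cdot Y$, so summing over $j$ shows that all these inequalities are equalities.

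Thus $\mathbf x$ is demanded at $P'$, and $\sum_je_j(\cdot,x_j)$ is affine between $q$ and $q'$. Since $H_{\mathbf x}(q)$ is positive definite, $q'=q$. Finally, $\sum_j(x_j-x'_j)=0$ with $x_j-x_j'\in T_j(P')$, so genericity gives $\mathbf x=\mathbf x'$. ∎

### C.5. Completion of the Proof

We evaluate Equation (C.2) by fixing $q$ and summing over corners. Below, $C$ denotes constants that may depend on $R$ but not on $n$ or $q$. By Fact C.1, each corner's *weight* $f_n\det H_{\mathbf x}$ is at most $Cn^{L-k/2}$. The volume of $\mathcal B_n$ is at most $Cn^{-k/2}$.

A corner is a vertex, so the spaces $T_j$ span $\mathbb R^m$ there. At a generic $q$, their dimensions therefore sum to $m$. Call the corner *regular* if $m$ agents each have a one-dimensional space $T_j$. Otherwise, at most $m-1$ agents are indifferent.

*Irregular corners.* Such a corner solves $m$ independent equations of the form
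$$(p-t_j)\cdot(x'-x)=e_{\theta_j}(q,x)-e_{\theta_j}(q,x'),$$
which involve at most $m-1$ agents. There are at most $Cn^{m-1}$ such systems. Given the types, the solution of each is a surjective affine function of those agents' taste vectors. By Assumption 1, its density is at most $C$. Each solution is the corner of at most $C$ profiles. The contribution of irregular corners to Equation (C.2) is therefore at most
$$Cn^{m-1}\,n^{L-k/2}\,n^{-k/2}=C/n.$$

*Regular corners.* Consider a point $p$ at which $m$ agents are indifferent along independent switches $d_1,\dots,d_m$. At a generic $q$, each of them demands exactly two bundles and everyone else demands one. Near $p$, the $2^m$ demanded profiles occupy the $2^m$ cones cut out by $m$ independent hyperplanes. Exactly one of these profiles has its corner at $p$.

By symmetry, take the indifferent agents to be $1,\dots,m$ and multiply by $\binom nm$. Fix their types and their pairs of bundles. Write $t_i=p-s_i$, where $s_i$ ranges over the prices at which type $\theta_i$ with zero taste vector demands both bundles. Each $s_i$ lies in a fixed hyperplane normal to $d_i$.

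Split each $t_i$ into its components normal and tangent to that hyperplane. This shows that the map $(p,s_1,\dots,s_m)\mapsto(t_1,\dots,t_m)$ has Jacobian
$$\frac{|\det(d_1,\dots,d_m)|}{\prod_i\|d_i\|}.$$
Integrating out the $s_i$, summing over pairs of bundles, and averaging over types, we find that such points occur with intensity $\rho(q,p)\,dp$.

It remains to compute the weight of such a point. The other $n-m$ agents are independent of the first $m$, and the first $m$ add only bounded terms to total demand and to $H_{\mathbf x}$. Put $P=P^*+v/\sqrt n$ with $v$ fixed.

As $n\to\infty$, each agent's demand at $P$ converges almost surely and boundedly to her demand at $P^*$, and so does her Hessian. The central limit theorem and Lemma C.1 give
$$\frac1{\sqrt n}\Big(\sum_{j>m}\xi_j(P)-n\bar Y\Big)\Rightarrow G-Sv,$$
where $G$ is a centered Gaussian vector that does not depend on $v$. The law of large numbers gives $H_{\mathbf x}(q)/n\to S_0$ in probability. By Fact C.1, the expected weight multiplied by $n^{k/2-L}$ is bounded and converges to
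$$\det S_0\;\mathbb E\,\psi(G-Sv),$$
uniformly in the characteristics of the first $m$ agents.

Now $dP=n^{-k/2}dv$ and $\binom nm n^{L-k}\to1/m!$. By Lemma C.1 and dominated convergence,
$$\lim_{n\to\infty}\Pr(E_n)=\frac{\rho(P^*)\det S_0}{m!}\int_{\|v\|\le R}\mathbb E\,\psi(G-Sv)\,dv.$$
Since $\psi$ is a probability density, the integral tends to $1/\det S$ as $R\to\infty$. Together with Equation (C.1), this proves Equation (2). ∎
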